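\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\operatorname{EE}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\dd}{\mathbf d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\title{Exponential equations in finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\ge 1$, we construct a finitely presented group in which solvability of exponential equations is decidable for $n$ variables and undecidable for $n+1$ variables. More generally, we determine all Turing degrees that the problems with $1,\ldots,n$ variables can simultaneously have in a finitely presented group. This answers a question of Bogopolski and Ivanov, both for integer exponents and for the knapsack problem.
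\end{abstract}

\section{Introduction}

Many decision problems in group theory ask whether an equation of a given shape has a solution, and their difficulty usually depends on the number of unknowns. In this paper, we study this dependence for \emph{exponential equations}
\begin{equation}\label{Eq:exp}
g_1^{x_1}g_2^{x_2}\cdots g_n^{x_n}=g_0,
\end{equation}
where $g_0,\ldots,g_n$ are given elements of a group and the exponents are unknown.

\begin{defn}
Let $G$ be a finitely generated group and let $n\ge 1$. The problem $\EE_n(G)$ is to decide, given words representing $g_0,\ldots,g_n\in G$, whether (\ref{Eq:exp}) has a solution in $\ZZ^n$. The problem $\KP_n(G)$ is to decide whether it has a solution in $\NN^n$, where $\NN=\{0,1,2,\ldots\}$.
\end{defn}

Thus, $\EE_1(G)$ is the membership problem for cyclic subgroups, also known as the power problem. By the work of McCool \cite{McC} and Collins \cite{Col}, it can be undecidable in a finitely presented group with decidable word problem. The union of the problems $\KP_n(G)$ over all $n$ is the \emph{knapsack problem} introduced by Myasnikov, Nikolaev, and Ushakov \cite{MNU}. It is decidable in hyperbolic groups \cite{MNU,Loh} and in right-angled Artin groups \cite{LZ}, and it is undecidable in some nilpotent groups \cite{KLZ,MT}. The latter results come from Hilbert's tenth problem and do not locate the number of variables at which undecidability begins.

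Two relations between these problems are immediate. Taking $g_{n+1}=1$ reduces each problem with $n$ variables to its counterpart with $n+1$ variables, and trying all choices of signs reduces $\EE_n(G)$ to $\KP_n(G)$. Bogopolski and Ivanov \cite[Section 1]{BI21} asked how the problems $\EE_n$ for different $n$ are related, and pointed out that the same question appears to be open for the knapsack problem. They constructed a finitely presented group with decidable $\EE_1$ and undecidable $\EE_2$ \cite{BI21,BI23}. Their proof starts with a recursively presented example and applies a theorem of Olshanskii and Sapir \cite{OS}, which provides a Higman embedding preserving decidability of the power problem. We are not aware of such an embedding theorem for two or more variables, nor of a finitely presented group separating $\EE_n$ from $\EE_{n+1}$ for a prescribed $n\ge 2$.

Our first result provides these groups for all $n$.

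\begin{thm}\label{Thm:main1}
For every $n\ge 1$, there exists a finitely presented group $G$ such that $\EE_n(G)$ and $\KP_n(G)$ are decidable, while $\EE_{n+1}(G)$ and $\KP_{n+1}(G)$ are undecidable.
\end{thm}

One can also compare these problems when they are undecidable. In a finitely presented group, they are computably enumerable, and their Turing degrees do not decrease with $n$. The next theorem shows that no other restriction holds for any finite number of them.

\begin{thm}\label{Thm:main2}
For any $n\ge 1$ and any Turing degrees $\dd_1,\ldots,\dd_n$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The degrees are computably enumerable and $\dd_1\le\cdots\le \dd_n$.
\item[(b)] There is a finitely presented group $G$ such that $\EE_j(G)$ has degree $\dd_j$ for all $j\le n$.
\item[(c)] There is a finitely presented group $G$ such that $\KP_j(G)$ has degree $\dd_j$ for all $j\le n$.
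\end{enumerate}
Moreover, the same group can be used in (b) and (c).
\end{thm}

The main difficulty is that a finitely presented group simulating a computation may contain many undecidable families of equations besides the intended one. We therefore use such a group only to index a family of small cancellation relators. These relators form a single conjugacy class in a group $M$ whose exponential equations are well understood, and our group is the quotient of $M$ by one of them. Each relator contains the result of a computation, written as an exponent, in $m$ distant places. An equation with $m$ variables can guess this result. For an equation with fewer variables, we show that the result can always be read off from the input, and this reduces the equation to finitely many equations over $M$.

The construction uses Mihailova's fibre product \cite{Mih}. The way in which automorphisms of a free product carry out a computation is modelled on Miller's groups \cite{Mil}, and a relator containing many copies of the same data is analogous to the hub relation of \cite{SBR}. Equations over $M$ are handled by a theorem of Figelius and Lohrey \cite{FL}.

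Section \ref{Sec:prel} collects the facts about solution sets of exponential equations that we need. The groups are constructed in Section \ref{Sec:groups}. We prove Theorem \ref{Thm:main1} in Section \ref{Sec:main1} and Theorem \ref{Thm:main2} in Section \ref{Sec:main2}.

\section{Preliminaries}\label{Sec:prel}

\paragraph{2.1. Notation.} Elements of finitely generated groups are always given to algorithms as words in the generators. We write $U=_GW$ if the words $U$ and $W$ represent the same element of $G$. By an \emph{expression} we mean a formal product
$$
c_1h_1^{x_1}c_2h_2^{x_2}\cdots c_jh_j^{x_j}c_{j+1},
$$
where $c_i$, $h_i$ are words and $x_1,\ldots,x_j$ are distinct variables. Equating an expression to $1$ and moving the constants to one side by conjugation, we obtain an equation of the form (\ref{Eq:exp}) with the same solutions. We use the two forms interchangeably. Unless stated otherwise, solutions are taken in $\NN^j$.

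\paragraph{2.2. Knapsack semilinear groups.} A subset of $\NN^j$ is \emph{semilinear} if it is a finite union of sets of the form $a_0+\NN a_1+\cdots+\NN a_k$ with $a_i\in \NN^j$. To compute a semilinear set means to compute such a description. Semilinear sets are effectively closed under finite unions, finite intersections, and linear maps with coefficients in $\NN$, and their emptiness is decidable.

A finitely generated group $D$ is \emph{knapsack semilinear relative to} a subgroup $\Delta$ if, for every expression $\mathcal E$, the set $\{x\mid \mathcal E(x)\in \Delta\}$ is semilinear and can be computed from $\mathcal E$. If this holds for $\Delta=\{1\}$, the group $D$ is called \emph{knapsack semilinear}.

\begin{thm}\label{Thm:closure}
\begin{enumerate}
\item[(a)] {\rm (\cite{FLZ}; see also \cite[Sections 1 and 3]{FL})} The class of knapsack semilinear groups contains $\ZZ$ and is closed under finitely generated subgroups, finite extensions, direct products, and free products. In these groups, equations with repeated variables also have semilinear solution sets, which can be computed.
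\item[(b)] {\rm (\cite[Section 5]{FL})} If $D$ is knapsack semilinear and is also knapsack semilinear relative to $\Delta\le D$, then the HNN-extension $\langle D,q\mid q^{-1}gq=g\ (g\in \Delta)\rangle$ is knapsack semilinear.
\end{enumerate}
\end{thm}

We will apply this theorem through the following lemma.

\begin{lem}\label{Lem:factor}
Let $H=N\rtimes\Theta$ and $A$ be knapsack semilinear groups and let $\lambda\colon \Theta\to A$ be a homomorphism. Extend the action of $\Theta$ from $N$ to $N\ast A$ by letting $\vartheta\in\Theta$ act on $A$ as $a\mapsto\lambda(\vartheta)a\lambda(\vartheta)^{-1}$. Then $(N\ast A)\rtimes \Theta$ is knapsack semilinear.
\end{lem}

\begin{proof}
Let $\pi\colon H\to\Theta$ be the natural retraction. The group $D=H\times A$ is knapsack semilinear, and $\rho(h,a)=(\pi(h),\lambda\pi(h))$ is a retraction of $D$ onto the graph $\Delta$ of $\lambda$. The condition $\mathcal E(x)\in\Delta$ is equivalent to $\mathcal E(x)=\rho(\mathcal E(x))$, which is an equation with repeated variables. Hence Theorem \ref{Thm:closure}(b) applies to $D$ and $\Delta$.

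The subgroups $H'=\{(h,\lambda\pi(h))\mid h\in H\}$ and $A'=\Theta\times A=A\rtimes\Delta$ of $D$ both contain $\Delta$. By Britton's lemma, the subgroup of the HNN-extension generated by $H'$ and $q^{-1}A'q$ is
$$
H'\ast_\Delta A'\cong (N\rtimes\Theta)\ast_\Theta(A\rtimes \Theta)\cong (N\ast A)\rtimes\Theta .
$$
It is finitely generated, and hence knapsack semilinear.
\end{proof}

\section{The groups $G(\dd,m,n)$}\label{Sec:groups}

Throughout this section and the next one, we fix a computably enumerable Turing degree $\dd$ and integers $1\le m\le n$.

\paragraph{3.1. A double coset of prescribed degree.} We first choose the set that will index the relators. The encoding is a variant of McCool's \cite{McC}.

\begin{lem}\label{Lem:Omega}
There exist a finitely generated free group $F$, a finitely generated subgroup $P$ of $A=F\times F$, and an element $u\in A$ such that the following hold.
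\begin{enumerate}
\item[(a)] Membership in $P$ is decidable, and the cosets $Pu^x$, $x\in\ZZ$, are pairwise distinct.
\item[(b)] The membership problem for the set $\Omega=P\langle u\rangle$ has degree $\dd$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\colon\{1,2,\ldots\}\to\{2,3,\ldots\}$ be a computable injection whose image has degree $\dd$. Consider P.~Hall's group $\Gamma=\langle a,b\rangle$ \cite{Hall}. This is a central extension of $\ZZ\wr\ZZ$ whose center is free abelian with basis $\zeta_r=[a,b^{-r}ab^r]$, $r\ge 1$. By collecting commutators, one can decide whether a word represents a central element and, if so, write it as $\prod_r\zeta_r^{k_r}$. Let
$$
H=\Gamma/\big\langle \zeta_{f(i)}\zeta_1^{-i!}\mid i\ge 1\big\rangle .
$$
The element $\zeta_1$ has infinite order in $H$. An element of $\Gamma$ maps into $\langle \zeta_1\rangle\le H$ if and only if it has the form $\prod_r\zeta_r^{k_r}$, where every $r\ge 2$ with $k_r\ne 0$ equals $f(i_r)$ for some $i_r$. Thus, membership in $\langle \zeta_1\rangle$ has degree $\dd$. Such an element is trivial in $H$ exactly when $k_1+\sum_{r\ge 2}k_r\, i_r!=0$. If $i$ is the largest of the numbers $i_r$, this equality gives $i!\le (i-1)!\sum_r|k_r|$, that is, $i\le\sum_r|k_r|$. Therefore, the word problem in $H$ is decidable.

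By \cite[Theorem 1.1]{BORS}, every finitely generated group with decidable word problem is an undistorted subgroup of a finitely presented group with decidable word problem. Let $Q$ be such a group for $H$. Since $H$ is undistorted, we can decide whether an element of $Q$ lies in $H$ and, if it does, rewrite it in the generators of $H$. Hence membership in $\langle \zeta_1\rangle$ has degree $\dd$ in $Q$ as well.

Let $F$ be the free group on the generators of $Q$ and let $P=\{(g,h)\in F\times F\mid g=_Qh\}$. This subgroup is generated by the pairs $(y,y)$ and $(r,1)$, where $y$ is a generator and $r$ is a defining relator of $Q$ \cite{Mih}. Let $u=(u_0,1)$, where $u_0\in F$ represents $\zeta_1$. Then $(g,h)\in Pu^x$ if and only if $h^{-1}g=_Q\zeta_1^x$, and both claims follow.
\end{proof}

For $w\in\Omega$, we denote by $\chi(w)$ the unique integer such that $w\in Pu^{\chi(w)}$. Given both $w\in A$ and $x\in \ZZ$, one can decide whether $w\in\Omega$ and $\chi(w)=x$.

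\paragraph{3.2. The construction.} Let $L=100mn$. We call an index $i\in\{1,\ldots,L\}$ \emph{special} if it is divisible by $100n$; thus, there are $m$ special indices. Let
$$
E=\langle s,z\mid szs^{-1}=z^{-1}\rangle,\qquad B=A\ast\langle t\rangle\ast E,\qquad K_0=B\ast F(e_1,\ldots,e_L),
$$
where $\langle t\rangle$ is infinite cyclic and $F(e_1,\ldots,e_L)$ is free. Subscripts of the letters $e_i$ are read modulo $L$. For $w\in\Omega$, we set
\begin{equation}\label{Eq:R}
R(w)=e_1\sigma_1(w)\,e_2\sigma_2(w)\cdots e_L\sigma_L(w),\qquad
\sigma_i(w)=\begin{cases} wz^{2\chi(w)}sw^{-1} & \text{if $i$ is special,}\\ wtw^{-1} & \text{otherwise.}\end{cases}
\end{equation}
By the normal form theorem for free products, each element $\sigma_i(w)$ determines $w$.

Let $p_1,\ldots,p_r$ generate $P$ and let $\Theta$ be the free group with basis $\theta_1,\ldots,\theta_r,\tau$. We let $\Theta$ act on $K_0$ as follows. All generators fix $e_1,\ldots,e_L$. For $b\in B$, $a\in A$, and $g\in E$, we put
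$$
\theta_k(b)=p_kbp_k^{-1},\qquad \tau(a)=a,\qquad \tau(t)=utu^{-1},\qquad \tau(g)=uzgz^{-1}u^{-1}.
$$
Since $zsz^{-1}=z^2s$, we have $\theta_k(R(w))=R(p_kw)$ and $\tau(R(w))=R(wu)$. Therefore, $\{R(w)\mid w\in\Omega\}$ is the $\Theta$-orbit of $R(1)$. We define
$$
M=K_0\rtimes\Theta,\qquad V=B\rtimes\Theta\le M,\qquad G=G(\dd,m,n)=M/\langle\!\langle R(1)\rangle\!\rangle .
$$
The groups $M$ and $G$ are finitely presented, and $G=K\rtimes\Theta$, where $K$ is the quotient of $K_0$ by all relators $R(w)$, $w\in\Omega$.

\begin{lem}\label{Lem:M}
The group $M$ is knapsack semilinear.
\end{lem}

\begin{proof}
Finitely generated free groups, $A$, and the virtually abelian group $E$ are knapsack semilinear by Theorem \ref{Thm:closure}(a). We start with $\Theta$ and apply Lemma \ref{Lem:factor} four times. First, we add the free factor $F(e_1,\ldots,e_L)$ using the trivial homomorphism, and the free factor $A$ using the homomorphism $\theta_k\mapsto p_k$, $\tau\mapsto 1$.

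In the resulting group, the elements $p_k^{-1}\theta_k$ and $u^{-1}\tau$ freely generate another complement $\Theta'$ to $F(e_1,\ldots,e_L)\ast A$. In $M$, the elements $p_k^{-1}\theta_k$ centralize $t$ and $E$, while $u^{-1}\tau$ centralizes $t$ and acts on $E$ as conjugation by $z$. Thus, we obtain $M$ by adding the free factors $\langle t\rangle$ and $E$, with $\Theta'$ in place of $\Theta$.
\end{proof}

\paragraph{3.3. Corners and runs.} We generate $M$ by $e_1,\ldots,e_L$ and a finite generating set of $V$. The letters $e_i^{\pm1}$ are called \emph{$e$-letters}. A \emph{corner} of a word or a cyclic word is a subword $fvf'$, where $f$ and $f'$ are $e$-letters and $v$ contains no $e$-letters. We regard $v$ as an element of $V$ and call it the \emph{coefficient} of the corner. The corner is \emph{cancelling} if $f'=f^{-1}$ and $v\in\Theta$. In this case, $fvf'=_Mv$.

The subgroup $\Theta$ normalizes $B$ and commutes with all $e$-letters. Hence, given $e$-letters $f_1,\ldots,f_\ell$ and $v_1,\ldots,v_{\ell-1}\in V$, we can move the $\Theta$-components of the coefficients to the right and obtain
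$$
f_1v_1f_2\cdots v_{\ell-1}f_\ell=_M f_1b_1f_2\cdots b_{\ell-1}f_\ell\cdot\vartheta,\qquad b_i\in B,\quad \vartheta\in\Theta .
$$
We call $f_1b_1\cdots b_{\ell-1}f_\ell$ the \emph{normalization} of the word on the left. Normalization does not affect which corners are cancelling.

\begin{defn}[\bf Runs]
A word $f_1v_1\cdots v_{\ell-1}f_\ell$ is a \emph{run of length $\ell$} if its normalization is a subword of a positive or negative power of $R(w)$ for some $w\in\Omega$.
\end{defn}

\begin{rem}\label{Rem:runs}
The normalization of a subword differs from the corresponding part of the normalization of the whole word by the action of an element of $\Theta$, and $\Theta$ permutes the relators. Hence every subword of a run that begins and ends with an $e$-letter is a run. Further, a single corner of the cyclic word $R(w)^{\pm1}$ determines $w$, the sign, and its own position. Hence the union of two runs with a common corner is a run.
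\end{rem}

The next result is Greendlinger's lemma in our setting.

\begin{lem}\label{Lem:Green}
The natural map $V\to G$ is injective. Let $W=f_1v_1\cdots f_kv_k$, $k\ge 1$, be a cyclic word without cancelling corners such that $W=_G1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] We have $k=L$, and moving the $\Theta$-components to the right turns $W$ into a cyclic shift of some $R(w)^{\pm1}$.
\item[(b)] The cyclic word $W$ contains two disjoint runs, each of length between $L-3$ and $L$.
\end{enumerate}
\end{lem}

\begin{proof}
In the free product $B\ast\langle e_1\rangle\ast\cdots\ast\langle e_L\rangle$, each relator $R(w)$ has $2L$ syllables. Any two consecutive syllables determine the relator and their position in it, so pieces have at most $3$ syllables. Thus, the condition $C'(1/6)$ holds, and $B$ embeds in $K$ by \cite[Section V.9]{LS}. Hence $V$ embeds in $G$.

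Since $W$ has trivial image in $\Theta$, we may move the $\Theta$-components to the right and assume that all $v_i$ lie in $B$. Consider the graph with vertex set $K/B$ and with an edge from $gB$ to $ge_iB$ for every $g\in K$ and every $i$. It is the quotient of the Bass--Serre tree of $K_0$ by the free action of the kernel of $K_0\to K$. A word with coefficients in $B$, read from an element $g\in K$, defines a path in this graph. Two consecutive edges of the path determine the corresponding corner, and backtracks correspond to cancelling corners.

For every $g\in K$ and $w\in\Omega$, attach a $2$-cell along the loop that reads $R(w)$ from $g$. The resulting complex is simply connected. Its $2$-cells are $L$-gons, and pieces have length at most $1$, since a corner determines the relator. Hence a disk diagram of minimal area for the loop defined by $W$ satisfies $C(6)$. It has no spurs, as the loop has no backtracks. By \cite[Theorem 9.4]{MW}, a non-trivial $C(6)$ disk diagram without spurs is either a single $2$-cell or has two $2$-cells, each bounded by a subpath of the boundary of the diagram and at most three pieces. These alternatives give (a) and (b).
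\end{proof}

Suppose that a corner $fvf'$ is a run. Its normalization is the beginning of a unique cyclic shift $fS$ of a relator $R(w)^{\pm1}$, and $f=_GS^{-1}$. We spell $S$ in the generators by a fixed rule, so that the word $S$ depends only on $f$, $f'$, and the element $v$.

\begin{lem}\label{Lem:flip}
Suppose that a corner $fvf'$ of a word lies in a run of length $\ell\le L$. Replace this occurrence of $f$ by $S^{-1}$. Then the other $\ell-1$ $e$-letters of the run can be cancelled, one cancelling corner at a time, against $e$-letters of $S^{-1}$. This leaves $L-\ell$ consecutive $e$-letters of $S^{-1}$. If $\ell<L$ and the run is maximal, no corner containing one of these remaining letters is cancelling.
\end{lem}

\begin{proof}
Move all $\Theta$-components to the right. The run becomes a subword of a cyclic shift of some $R(w')^{\pm1}$, and $S$ becomes the complement of $f$ in this relator. The two ends of $S^{-1}$ now cancel the parts of the run on the two sides of $f$. A further cancellation at either end would mean that the run extends in that direction.
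\end{proof}

We call this operation the \emph{flip} of the run at the corner $fvf'$.

\section{Proof of Theorem \ref{Thm:main1}}\label{Sec:main1}

We keep the notation $G=G(\dd,m,n)$ and start with the lower bound.

\begin{lem}[Lower bound]\label{Lem:lower}
The membership problem for $\Omega$ reduces to $\EE_m(G)$.
\end{lem}

\begin{proof}
Given $w\in A$, write down the product (\ref{Eq:R}) with $w(z^2)^{x_k}sw^{-1}$ at the $k$-th special index and $wtw^{-1}$ at all other indices. This is an expression $\mathcal E_w$ with $m$ variables. If $w\in\Omega$, then $x_1=\cdots=x_m=\chi(w)$ is an integer solution of $\mathcal E_w=_G1$. Conversely, let $x$ be an integer solution. The cyclic word $\mathcal E_w(x)$ has exactly $L$ $e$-letters and no cancelling corners, so by Lemma \ref{Lem:Green} it coincides with $R(w')$ for some $w'\in\Omega$. Comparing the coefficients following $e_1$, we get $w=w'\in\Omega$.
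\end{proof}

The rest of this section is mostly devoted to the following result.

\begin{prop}[Upper bound]\label{Prop:upper}
Let $1\le j\le n$. The solution set of every exponential equation with $j$ variables over $G$ is semilinear. It can be computed from the equation in each of the following cases:
\begin{enumerate}
\item[(A)] $j<m$;
\item[(B)] an oracle for $\Omega$ is available.
\end{enumerate}
\end{prop}

\begin{conv}
We treat both cases together. In case (B), the words ``computable'' and ``decidable'' refer to algorithms using the oracle. Note that $m\ge 2$ in case (A).
\end{conv}

In case (A), we call a corner \emph{readable} if its $e$-letters are $e_i,e_{i+1}$ or $e_{i+1}^{-1},e_i^{-1}$ for a special index $i$. In case (B), all corners are readable. Given a readable corner, we can decide whether it is a run and, if so, compute the word $S$. Indeed, in case (A) the normal form of the $B$-component of its coefficient gives the only candidates for $w$ and $\chi(w)$, and we can test them by Lemma \ref{Lem:Omega}(a). In case (B), the normal form gives the candidate $w$; we ask the oracle whether $w\in\Omega$ and then find $\chi(w)$ by search. Consequently, there is a computable non-decreasing function $\varphi$ with the following property.

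\begin{itemize}
\item[($\ast$)] \textit{If a readable corner is a run and its coefficient has length at most $\gamma$, then the corresponding word $S$ has length at most $\varphi(\gamma)$.}
\end{itemize}

\paragraph{4.1. Reduced words and refinements.} We call a word $h$ \emph{reduced} if either it has no $e$-letters, or it begins with an $e$-letter and its positive powers contain no cancelling corners and no runs of length greater than $L/2$.

\begin{lem}\label{Lem:reduced}
Given a word $g$, one can compute a word $c$ and a reduced word $h$ such that $g=_Gchc^{-1}$. The word problem in $G$ is decidable.
\end{lem}

\begin{proof}
Every run of length $L/2+1$ has a readable corner, and this corner determines the relator. Hence we can recognize such runs. If one occurs in a power of $g$, it occurs in a cyclic shift of $g$, since its $e$-letters are pairwise distinct. Its flip decreases the number of $e$-letters. The same is true for the removal of a cancelling corner of the cyclic word $g$. We apply these operations as long as possible, recording the conjugating elements, and obtain $c$ and $h$ after a final cyclic shift. By Lemma \ref{Lem:Green}, we have $h=_G1$ if and only if $h$ has no $e$-letters and $h=_V1$.
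\end{proof}

By Lemma \ref{Lem:reduced}, an equation with $j$ variables can be effectively replaced by an equation
\begin{equation}\label{Eq:main}
c_1h_1^{x_1}c_2h_2^{x_2}\cdots c_jh_j^{x_j}=_G1
\end{equation}
with the same solutions, in which all $h_i$ are reduced. We fix such an equation.

\begin{defn}[\bf Refinements]
A \emph{$C$-refinement} of (\ref{Eq:main}) is an expression obtained from its left side by replacing every $c_i$ with a word $c_i'=_Gc_i$, and every power $h_i^{x_i}$ with a product
$$
h_{i1}^{y_{i1}}\cdots h_{iC}^{y_{iC}},\qquad\text{where } h_{ik}=_Gh_i^{p_{ik}}\text{ and } 0\le p_{ik}\le C .
$$
All words $c_i'$ and $h_{ik}$ are required to have length at most $C$, and the numbers $p_{ik}$ are part of the data. If $y$ is a solution of the refinement in $M$, then the numbers $x_i=\sum_kp_{ik}y_{ik}$ form a solution of (\ref{Eq:main}). We say that this solution \emph{comes from} the refinement.
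\end{defn}

\begin{lem}\label{Lem:key}
Given (\ref{Eq:main}), one can compute $C$ such that every solution of (\ref{Eq:main}) comes from a $C$-refinement.
\end{lem}

To prove the lemma, we fix a solution $x$, apply a version of Dehn's algorithm to the left side of (\ref{Eq:main}), and keep track of the relators used. Below, a quantity is called \emph{bounded} if it has an upper bound that is computable from (\ref{Eq:main}) and does not depend on $x$.

\paragraph{4.2. The reduction process.} At each moment, we have a cyclic word $W=_G1$ in which some $e$-letters are declared \emph{alive}. The possibly empty subwords between consecutive alive letters are called \emph{gaps}. Each gap represents an element of $V$ in $M$. Thus, the alive letters and the gaps form a cyclic word $\overline W$ with coefficients in $V$; from now on, corners and runs are those of $\overline W$. Since deleting $e$-letters defines a retraction $M\to V$, the length of a coefficient is at most the length of its gap.

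Initially, $W$ is the left side of (\ref{Eq:main}) and all $e$-letters are alive. We use two operations. A \emph{cancellation} declares the two letters of a cancelling corner dead and does not change $W$. A \emph{flip} replaces one letter $f$ of $W$ by $S^{-1}$, declares the new $e$-letters alive, and performs the cancellations of Lemma \ref{Lem:flip}. Thus, nothing is ever erased from $W$ except for letters that are replaced by words equal to them in $G$.

We put a \emph{mark} at the endpoint of each of the $j$ subwords $h_i^{x_i}$. A gap, or the corresponding corner, is \emph{marked} if it contains a mark. There are at most $j$ marked corners. Let $\gamma_0$ be the total length of the words $c_i$ and $h_i$. Initially, an unmarked gap lies in some $c_i$ or in one copy of some $h_i$, so its length is at most $\gamma_0$.

Initially, the $e$-letters of each subword $h_i^{x_i}$ form a \emph{strand}. Our operations will remove letters only from the ends of strands, so the gaps inside a strand never change. As soon as a strand has at most $L$ letters (possibly at the very beginning), we \emph{dissolve} it, that is, stop regarding it as a strand. Alive letters that belong to no strand are \emph{loose}. A \emph{junction} is the possibly empty sequence of loose letters between a strand and the next one, which may be the same strand, together with the adjacent gaps. Every junction contains a mark, namely the one at the end of the subword from which the preceding strand came. Since the words $h_i$ are reduced, a strand contains no cancelling corners and no runs of length greater than $L/2$.

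We allow the following steps.
\begin{enumerate}
\item[(O1)] A cancellation involving a loose letter.
\item[(O2)] The flip of a run of length between $L-3$ and $L$ with at least $4$ loose letters, performed at an unmarked readable corner.
\item[(J1)] A cancellation at a junction without letters.
\item[(J2)] Suppose that a junction has at most $3$ letters and that some run of length at least $L-3$ contains it, together with a strand letter on each side. Take the maximal run containing this one; if it has more than $L$ letters, keep only the first $L$ of them. Flip the resulting run at its first readable corner that lies inside a strand.
\end{enumerate}
We call (O1) and (O2) \emph{ordinary steps}, and (J1) and (J2) \emph{junction steps}. Each step decreases the number of alive letters. A flip creates at most $3$ alive letters, which are loose, so each ordinary step also decreases the number of loose letters.

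\begin{lem}\label{Lem:J2}
The corner required in (J2) exists.
\end{lem}

\begin{proof}
We first show that there are at least two strands. Otherwise, there is a single junction, and all its corners lie in a run. Hence $\overline W$ has no cancelling corners. It has more than $L$ letters, so it contains two disjoint runs of length at least $L-3$ by Lemma \ref{Lem:Green}. However, a run avoiding the last letter of the strand has length at most $L/2+3$, which is a contradiction. Thus, the junction joins two different strands, and $j\ge 2$.

The run to be flipped has at least $L/2-6$ letters in each of these strands, which proves the lemma in case (B). In case (A), we have $m>j\ge 2$. Among the $L$ corners of the relator, at most $4$ consecutive ones are missing from the run, and at most $4$ consecutive ones lie in the junction. Each of these two sets contains at most one corner with special index. Hence at least $m-2\ge 1$ readable corners of the run lie inside strands.
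\end{proof}

The next lemma is where the number of variables is compared with $m$.

\begin{lem}\label{Lem:step}
If some letter is alive, then some step can be performed.
\end{lem}

\begin{proof}
A cancelling corner cannot lie inside a strand, so it allows (O1) or (J1). Suppose that there are no cancelling corners and apply Lemma \ref{Lem:Green} to $\overline W$. We claim that some run of length between $L-3$ and $L$ has an unmarked readable corner.

If alternative (a) holds, $\overline W$ has $m>j$ readable corners in case (A), and $L>j$ of them in case (B). One of them is unmarked, and it lies in a run of length $L$. If alternative (b) holds, each of the two runs misses at most $4$ consecutive corners of its relator. Together, they have at least $2(m-1)\ge m>j$ readable corners in case (A), and at least $2(L-4)>j$ in case (B). Again, one of these is unmarked.

If the run we have found has at least $4$ loose letters, (O2) applies. Otherwise, more than $L/2$ of its letters belong to strands. It cannot contain a whole strand, so it passes from the end of a strand through a junction with at most $3$ letters to the beginning of a strand. Then (J2) applies.
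\end{proof}

We perform steps according to the following rule. Once a junction step has been made, we keep making junction steps at the same junction until either none is possible or a strand is dissolved. We call this sequence of steps a \emph{series}. By Lemma \ref{Lem:step}, the process ends with no alive letters. At this point, a cyclic shift of $W$ represents an element of $V$ in $M$. Since $V$ embeds in $G$, the final word satisfies
\begin{equation}\label{Eq:final}
W=_M1.
\end{equation}

\paragraph{4.3. The shape of the final word.} A series can be arbitrarily long. We show that everything else is bounded and that each series is eventually periodic.

\begin{lem}\label{Lem:count}
There are at most $j^2$ series and at most $\gamma_0+jL+3j^2$ ordinary steps.
\end{lem}

\begin{proof}
Suppose that a series ends without dissolving a strand. Its junction then has at most $3$ letters and admits no junction step. It also has no cancelling corners. Indeed, if it has no letters, such a corner would allow (J1). If it has letters, the last step was the flip of a maximal run of length less than $L$, and Lemma \ref{Lem:flip} applies. Thus, no step is possible at this junction. This property depends only on the junction and the nearest $L/2$ letters of the adjacent strands, so it persists until a strand is dissolved.

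Therefore, there are at most $j$ series before the first dissolution or between two consecutive ones. There are at most $j$ dissolutions, and no series occurs after all strands are dissolved. This proves the first bound. The words $c_i$ contribute at most $\gamma_0$ loose letters, each dissolution adds at most $L$, and each series adds at most $3$. Since every ordinary step decreases the number of loose letters, the second bound follows.
\end{proof}

\begin{lem}\label{Lem:gaps}
The words $S^{-1}$ inserted during the process have bounded length.
\end{lem}

\begin{proof}
A step (J2) uses a corner inside a strand, so it inserts a word of length at most $\varphi(\gamma_0)$ by ($\ast$). A step (O2) uses an unmarked corner, so it suffices to bound the lengths of unmarked gaps throughout the process.

Suppose that all unmarked gaps have length at most $\gamma$ before an ordinary step. A new unmarked gap consists of at most $L+1$ old unmarked gaps, at most $L$ letters that were alive, and possibly a part of the inserted word. Its length is therefore at most $(L+1)\gamma+L+\varphi(\gamma)$.

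After a junction step, the whole old junction lies in one gap, and this gap is marked. Any other new gap consists of a part of the inserted word and at most $L$ letters and gaps of a strand. Its length is at most $L(\gamma_0+1)+\varphi(\gamma_0)$, regardless of the number of junction steps made so far. Since the number of ordinary steps is bounded by Lemma \ref{Lem:count}, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:key}]
A letter of a strand is a copy of an $e$-letter of some $h_i$, which we call its \emph{phase}. The \emph{type} of a junction with at most $3$ letters consists of the list of these letters and the phases of the two adjacent strand letters. The number of types is at most $T=\gamma_0^2(2L+1)^3$.

Whether a junction step is possible depends on the coefficients in the junction. We claim, however, that if a step is possible, then the type determines how many letters it removes from each strand, which letter it replaces and by which word, and the new type. Indeed, the step is (J1) if the junction has no letters and the adjacent letters are mutually inverse, and it is (J2) otherwise. For (J1), the claim is clear. For (J2), the maximal run contains a corner of each of the two strands. By Remark \ref{Rem:runs}, it consists of the longest run at the end of the first strand, the junction, and the longest run at the beginning of the second strand. Strands have more than $L$ letters, so these two longest runs are determined by the phases. Hence the type determines the position of the corner at which we flip. This corner lies inside a strand, so the type also determines its coefficient and the word $S$. The claim follows.

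Thus, the sequence of types in a series is eventually periodic, with preperiod and period at most $T$. Every step of the series removes between $1$ and $L$ letters from each of the two adjacent ends of strands. During one period, the phases return to their initial values. Hence the letters removed from such an end during one period amount to a whole number $p\le LT$ of copies of the corresponding word $h_i$. We conclude that all but at most $LT+2$ of the copies of $h_i$ affected by the series at this end form an interval with the following properties: the series removes all their $e$-letters from the strand, and its replacements repeat with period $p$ along the interval.

Now consider the final word $W$. Each $c_i$, and each copy of $h_i$, has been transformed into a word equal to it in $G$. These words have bounded length. Indeed, junction steps replace only original letters, the number of ordinary steps is bounded, and all inserted words have bounded length by Lemma \ref{Lem:gaps}. Different series remove disjoint sets of letters, and each ordinary step changes at most one copy of one $h_i$. By Lemma \ref{Lem:count} and the previous paragraph, the sequence of the $x_i$ transformed copies of $h_i$ splits into a bounded number of intervals, each of which is periodic with period at most $LT$. Here a single copy counts as an interval of period $1$.

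The product of the words in an interval of period $p$ is a power of a word of bounded length equal to $h_i^p$ in $G$, followed by fewer than $p$ words equal to $h_i$ in $G$. Therefore, $W$ is obtained from a $C$-refinement, with $C$ bounded, by substituting numbers $y_{ik}$ such that $x_i=\sum_kp_{ik}y_{ik}$. By (\ref{Eq:final}), these numbers form a solution of the refinement in $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:upper}]
We bring the equation to the form (\ref{Eq:main}) and compute $C$ as in Lemma \ref{Lem:key}. There are finitely many $C$-refinements, and we can list them since the word problem in $G$ is decidable by Lemma \ref{Lem:reduced}. By Lemma \ref{Lem:M}, their solution sets in $M$ are semilinear and can be computed. The solution set of (\ref{Eq:main}) is the union of the images of these sets under the linear maps $x_i=\sum_kp_{ik}y_{ik}$.
\end{proof}

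\begin{proof}[Proof of Theorem \ref{Thm:main1}]
Let $\dd$ be the degree of the halting problem and let $G=G(\dd,n+1,n+1)$. By case (A) of Proposition \ref{Prop:upper}, the problem $\KP_n(G)$ is decidable, and hence so is $\EE_n(G)$. By Lemma \ref{Lem:lower}, the problem $\EE_{n+1}(G)$ is undecidable, and hence so is $\KP_{n+1}(G)$.
\end{proof}

\section{Exponential equations and Turing degrees}\label{Sec:main2}

Proposition \ref{Prop:upper} computes entire solution sets, which allows us to combine our groups in direct products.

\begin{proof}[Proof of Theorem \ref{Thm:main2}]
Let $G$ be finitely presented. Enumerating all tuples of exponents and all consequences of the relations, we see that $\EE_j(G)$ and $\KP_j(G)$ are computably enumerable. Each of them reduces to its counterpart with $j+1$ variables. Thus, each of (b) and (c) implies (a).

Conversely, assume (a) and let
$$
G=G_1\times\cdots\times G_n,\qquad\text{where } G_m=G(\dd_m,m,n).
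$$
This group is finitely presented. Fix $j\le n$. The solution set of an equation with $j$ variables over $G$ is the intersection of the solution sets of its projections to the factors. By Proposition \ref{Prop:upper}, these sets are semilinear. They can be computed without an oracle for $m>j$, and with an oracle of degree $\dd_m\le\dd_j$ for $m\le j$. Hence $\KP_j(G)$ has degree at most $\dd_j$.

On the other hand, an equation over $G_j$ is also an equation over $G$, so $\EE_j(G)$ has degree at least $\dd_j$ by Lemma \ref{Lem:lower}. Since $\EE_j(G)$ reduces to $\KP_j(G)$, both problems have degree exactly $\dd_j$.
\end{proof}

\begin{rem}
The length of the relators (\ref{Eq:R}) depends on $n$, so our argument does not describe the possible infinite sequences of degrees. Nor does it address the question of Bier and Bogopolski \cite[Remark 1.5]{BB}, who asked whether a finitely presented group can have undecidable knapsack problem while its version with integer exponents is decidable.
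\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} A. Bier, O. Bogopolski, Exponential equations in acylindrically hyperbolic groups, arXiv:2106.11385.

\bibitem{BORS} J.-C. Birget, A. Yu. Olshanskii, E. Rips, M. V. Sapir, Isoperimetric functions of groups and computational complexity of the word problem, \emph{Ann. of Math.} \textbf{156} (2002), 467--518.

\bibitem{BI21} O. Bogopolski, A. Ivanov, Notes about decidability of exponential equations, arXiv:2105.06842.

\bibitem{BI23} O. Bogopolski, A. Ivanov, Decidability problem for exponential equations in finitely presented groups, \emph{Canad. Math. Bull.} \textbf{66} (2023).

\bibitem{Col} D. J. Collins, The word, power and order problems in finitely presented groups, in \emph{Word Problems}, North-Holland, 1973, 401--420.

\bibitem{FL} M. Figelius, M. Lohrey, Exponent equations in HNN-extensions, \emph{J. Groups Complex. Cryptol.} \textbf{14} (2022), no. 2; arXiv:2202.04038.

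\bibitem{FLZ} M. Figelius, M. Lohrey, G. Zetzsche, Closure properties of knapsack semilinear groups, \emph{J. Algebra} \textbf{589} (2022), 437--482.

\bibitem{Hall} P. Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} \textbf{4} (1954), 419--436.

\bibitem{KLZ} D. K\"onig, M. Lohrey, G. Zetzsche, Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups, in \emph{Algebra and Computer Science}, Contemp. Math. \textbf{677}, Amer. Math. Soc., 2016.

\bibitem{Loh} M. Lohrey, Knapsack in hyperbolic groups, \emph{J. Algebra} \textbf{545} (2020), 390--415.

\bibitem{LZ} M. Lohrey, G. Zetzsche, Knapsack in graph groups, \emph{Theory Comput. Syst.} \textbf{62} (2018), 192--246.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{MW} J. P. McCammond, D. T. Wise, Fans and ladders in small cancellation theory, \emph{Proc. London Math. Soc.} \textbf{84} (2002), 599--644.

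\bibitem{McC} J. McCool, Unsolvable problems in groups with solvable word problem, \emph{Canad. J. Math.} \textbf{22} (1970), 836--838.

\bibitem{Mih} K. A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} \textbf{119} (1958), 1103--1105.

\bibitem{Mil} C. F. Miller III, \emph{On Group-Theoretic Decision Problems and Their Classification}, Ann. of Math. Studies \textbf{68}, Princeton Univ. Press, 1971.

\bibitem{MT} A. Mishchenko, A. Treier, Knapsack problem for nilpotent groups, \emph{Groups Complex. Cryptol.} \textbf{9} (2017), 87--98.

\bibitem{MNU} A. Myasnikov, A. Nikolaev, A. Ushakov, Knapsack problems in groups, \emph{Math. Comp.} \textbf{84} (2015), 987--1016.

\bibitem{OS} A. Yu. Olshanskii, M. V. Sapir, Subgroups of finitely presented groups with solvable conjugacy problem, \emph{Internat. J. Algebra Comput.} \textbf{15} (2005), 1075--1084.

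\bibitem{SBR} M. V. Sapir, J.-C. Birget, E. Rips, Isoperimetric and isodiametric functions of groups, \emph{Ann. of Math.} \textbf{156} (2002), 345--466.

\end{thebibliography}

\end{document}
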